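\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Boundary rigidity in families of Finsler metrics]{Boundary rigidity in finite-dimensional families of simple Finsler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Finsler metrics on a bounded domain that depend analytically on finitely many unknown material parameters at each point. Under a pointwise nondegeneracy condition on the family, we prove that a simple metric with real-analytic parameters is determined by its boundary distance function and by the parameters at one boundary point. The competing metric is any sufficiently smooth simple member of the family. It need not be analytic or close to the given metric, and no convex foliation is assumed. The same conclusion follows for generic smooth parameters. The results apply to monotone one-parameter constitutive laws and to the fifteen-parameter quartic model of qP waves.
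\end{abstract}

\maketitle

\section{Introduction}

Travel time tomography seeks the material properties of a body from the times that waves take to cross it. In an anisotropic elastic body, the rays of the fastest (qP) wave are the geodesics of a Finsler metric \cite{dHILS1}. This leads to the {\it boundary rigidity problem} for Finsler metrics: do the distances between boundary points determine the metric?

For unrestricted Finsler metrics the answer is negative, since there are many non-isometric perturbations that keep all boundary distances fixed \cite{Ivanov}. A physical medium, however, is described by finitely many parameters at each point, and the question of interest is whether these can be recovered. Lam and Zhou \cite{LZ} recently answered it for one parameter that enters as a conformal factor, by extending the integral identity of Mukhometov \cite{Mukhometov}. Their argument depends on the homogeneity of the metric in that parameter. In this paper we allow any number of parameters and a general analytic dependence on them.

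Let $D\subset\R^n$, $n\geq2$, be a compact domain with smooth boundary. Our Finsler metrics need not be reversible. A metric on $D$ is {\it simple} if $\p D$ is strictly convex, every ordered pair of points is joined by a unique geodesic, and there are no conjugate points. In that case $D$ is a ball and all geodesics are minimizing. Simplicity persists under small perturbations of the metric and of the domain. We refer to \cite{Shen} for background on Finsler geometry.

\begin{definition}
Let $\Omega\subset\R^n$ be an open neighborhood of $D$ and let $\cC\subset\R^m$ be open. An {\it analytic family} is a real-analytic function $F(x,v;c)$ on $\Omega\times(\R^n\setminus0)\times\cC$ which is a Minkowski norm in $v$. It is {\it nondegenerate} if, for every $(x,c)\in D\times\cC$ and every hyperplane through the origin of $\R^n$, the restrictions of
$$\p_{c_1}F(x,\cdot\,;c),\ \dots,\ \p_{c_m}F(x,\cdot\,;c)$$
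to that hyperplane are linearly independent.

For a field $c:D\to\cC$ we put $F_c(x,v)=F(x,v;c(x))$. We denote by $\Lambda^k$ the set of $c\in C^k(D,\cC)$ for which $F_c$ is simple.
\end{definition}

Nondegeneracy says precisely that the linearized problem is elliptic. A field is called real-analytic if it extends analytically to a neighborhood of $D$.

\begin{theorem}\label{main}
There is an integer $k=k(n)$ with the following property. Let $F$ be a nondegenerate analytic family, and let $c,\tilde c\in\Lambda^k$ have distance functions $\tau,\tilde\tau$. Assume that $c$ is real-analytic, that $c=\tilde c$ at one point of $\p D$, and that
$$\tau|_{\p D\times\p D}=\tilde\tau|_{\p D\times\p D}.$$
Then $c=\tilde c$ in $D$.
\end{theorem}

The condition at one boundary point is needed because we do not assume that distant values of the parameter give different norms. Since $\tilde c$ is only required to have finitely many derivatives, the theorem also has a consequence for smooth media.

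\begin{corollary}\label{generic}
For every nondegenerate analytic family there is a dense $G_\delta$ subset of $\Lambda^\infty$ such that each $c$ in it is determined, among all fields in $\Lambda^\infty$, by its boundary distance function and its value at any one boundary point.
\end{corollary}

We give two applications. In the first, the conformal factor is replaced by an arbitrary monotone law.

\begin{corollary}\label{scalar}
Let $\cC$ be an interval and let $F$ be an analytic family with $\p_cF\neq0$ everywhere. Then every real-analytic $c\in\Lambda^\infty$, and every $c$ in a dense $G_\delta$ subset of $\Lambda^\infty$, is determined within $\Lambda^\infty$ by its boundary distance function alone.
\end{corollary}

For example, let the density-normalized stiffness tensor $\mathbf C(c)$ depend analytically on a scalar such as temperature or porosity, with $\mathbf C'(c)$ definite. Assume that the qP eigenvalue of the Christoffel matrix is simple. Its derivative in $c$ is $\mathbf C'(c)$ evaluated on the strain of the wave, so Corollary \ref{scalar} applies to the exact qP metric.

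The second application is to the standard model of qP waves in weakly anisotropic media in $\R^3$, which goes back to Backus \cite{Backus}. In this model the squared phase velocity is a quartic form $A$ of the unit wave normal, so the dual norm is
\begin{equation}\label{quarticnorm}
H(p;A)=\sqrt{A(p)}\,/\,|p|.
\end{equation}
Let $\cC_0\subset\R^{15}$ be the open set of quartic forms for which \eqref{quarticnorm} is a Minkowski norm.

\begin{corollary}\label{quartic}
There is an open dense set $\cC\subset\cC_0$ of full measure on which the family \eqref{quarticnorm} is nondegenerate. Hence Theorem \ref{main} and Corollary \ref{generic} give uniqueness for all fifteen coefficients of fields $A:D\to\cC$.
\end{corollary}

For Riemannian metrics, boundary rigidity of simple manifolds was conjectured by Michel \cite{Michel} and proved in dimension two in \cite{PU}. In higher dimensions it is known when both metrics are analytic \cite{LSU,Vargo}, when the two metrics are close to each other and to an analytic one \cite{SU}, when one of them is almost flat \cite{BI}, and in the presence of a strictly convex foliation \cite{SUV}. Simple manifolds need not have such a foliation \cite{Lam}. Finsler metrics have been recovered from data involving interior sources or interior scattering \cite{dHILS1,dHILS2}. For ordinary travel times, besides \cite{LZ}, there are results for Randers metrics \cite{Monkkonen} and for elliptically anisotropic planar media \cite{ISS}, both by reduction to the Riemannian problem, and for transversely isotropic media under convexity assumptions \cite{dHUV}.

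The closest of these to Theorem \ref{main} are \cite{LSU} and \cite{SU}. If both fields are analytic, uniqueness follows from boundary determination as in \cite{LSU}. If the fields are close, one can linearize as in \cite{SU}. The content of Theorem \ref{main} is that neither assumption is needed.

Our results have three limitations. First, we do not treat all pairs of smooth fields and we give no stability estimate, so we do not recover the theorem of \cite{LZ}. Second, the family of all Riemannian metrics is degenerate because of the diffeomorphism gauge, and we make no claim about Michel's conjecture. Third, we do not verify nondegeneracy for the full 21-parameter elastic family.

To prove Theorem \ref{main}, we show that $\tilde c-c$, extended by zero, is quasi-analytic. We approximate it by holomorphic functions on complex tubes of radii $r_j$, using a Newton iteration in the manner of \cite{Moser}. Quasi-analyticity requires $\sum r_j=\infty$, so we cannot afford to lose a fixed fraction of the radius at each step. But transport along long geodesics distorts a tube by a fixed factor. The main new idea is to factor the conjugacy between the two geodesic flows into two maps that are holomorphic on different tubes. One tube is wide along the fibers, and the other is invariant under the flow. The absence of conjugate points allows us to improve this factorization with a relative loss of radius of order $r_j$, plus a summable term.

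The paper is organized as follows. Section \ref{prelim} contains the geometric reductions and the facts about tubes and wave packets that we use. In section \ref{proofs} we deduce the results above from two lemmas, which are proved in sections \ref{sectionA} and \ref{sectionB}.

\section{Preliminaries}\label{prelim}

Throughout, $c$ and $\tilde c$ are as in Theorem \ref{main}. Let $H(x,p;c)$ be the norm dual to $F(x,v;c)$. It is analytic for $p\neq0$. If $H=1$ and $v=\p_pH$, then $\p_cH=-\p_cF$. So nondegeneracy means that for $\xi\in\R^n\setminus0$ and $f\in\R^m$,
\begin{equation}\label{nondeg}
f\cdot\p_cH(x,p;c)=0\ \text{ for all $p\ne0$ with }\ \xi\cdot\p_pH(x,p;c)=0\quad\Longrightarrow\quad f=0.
\end{equation}

\subsection*{The conjugacy}
We begin with boundary determination, using the sign argument of \cite{LSU}.

\begin{lemma}\label{jets}
The derivatives of $\tilde c-c$ of order at most $k$ vanish on $\p D$.
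\end{lemma}

\begin{proof}
Distances between nearby boundary points show that $F_c=F_{\tilde c}$ on $T\p D$. By nondegeneracy, the restriction of $F(x,\cdot\,;c)$ to $T_x\p D$ is a locally injective function of $c$, locally uniformly in $x$. So $\{x\in\p D:c(x)=\tilde c(x)\}$ is open in $\p D$. It is also closed and nonempty, hence it is all of $\p D$.

Suppose that the derivatives of order less than $l$ vanish on $\p D$, where $1\le l\le k$. Near the boundary, $\tilde c-c=\operatorname{dist}(x,\p D)^lf(x)$ with $f$ continuous. If $f(x_0)\ne0$ for some $x_0\in\p D$, choose $v_0\in T_{x_0}\p D$ with $f(x_0)\cdot\p_cF(x_0,v_0;c(x_0))\neq0$. Then $F_{\tilde c}-F_c$ has a strict sign at all $(x,v)$ near $(x_0,v_0)$ with $x$ interior. Let $y\in\p D$ approach $x_0$ with $y-x_0$ asymptotic to the direction $v_0$. For either metric, the geodesic from $x_0$ to $y$ runs in the interior and its direction stays close to that of $v_0$. Measuring the geodesic of the larger metric with the smaller one gives $\tau(x_0,y)\neq\tilde\tau(x_0,y)$, a contradiction.
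\end{proof}

We extend $c$ analytically and put $\tilde c=c$ outside $D$. Choose domains $D\Subset D_1\Subset D_2\Subset D_3$ that are simple for both metrics, such that $\Sigma=\p D_3$ is analytic and \eqref{nondeg} holds along $\tilde c$ on $D_3$. Place $D_3$ in a large flat torus $\TT^n$. By Lemma \ref{jets}, the function $\gamma=\tilde c-c$, extended by zero, belongs to $C^k(\TT^n)$.

By radial projection we identify both unit cosphere bundles with a part of
$$\cS=\TT^n\times S^{n-1}\subset\TT^n\times\R^n,$$
whose points are written $z=(x,p)$. Let $X$ and $\tilde X$ generate the two unit speed geodesic flows over $D_3$. The differential of the boundary distance function gives the tangential parts of the initial and final covectors of a geodesic. Since the metrics agree on $\p D$, geodesics of the two metrics that enter $D$ with the same covector leave with the same covector and at the same time.

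Define $\Phi(z)$ by following $\tilde X$ backward from $z$ to $\Sigma$, and then following $X$ forward for the same time. This map is the identity outside $D\times S^{n-1}$, so it extends to a $C^{k-2}$ diffeomorphism of $\cS$, and
$$\Phi^*X=\tilde X\quad\text{over }D_3.$$

\subsection*{Tubes and weights}
Let $\pi(x,p)=(x,p/\sqrt{p\cdot p})$, also for complex arguments. A {\it field of bodies} $K$ assigns to $z\in\cS$ a symmetric convex body $K(z)\subset T_z\cS$ that depends on $z$ in a Lipschitz way. Its support function on $T^*\cS$ is denoted by $\omega_K$. For small $r>0$, its tube is
$$\cT(rK)=\{\pi(z+irv):z\in\cS,\ v\in\operatorname{int}K(z)\}.$$
Let $\alpha$ be a diffeomorphism of $\cS$, and put $\alpha^*K(z)=d\alpha(z)^{-1}K(\alpha(z))$. If $\alpha$ is holomorphic on $\cT(r\alpha^*K)$ with bounded second derivatives, then
$$\alpha(\pi(z+irv))=\pi(\alpha(z)+ir\,d\alpha(z)v)+O(r^2).$$
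Hence $\alpha$ maps $\cT(r(1-Cr)\alpha^*K)$ into $\cT(rK)$. By the inverse function theorem, $\alpha^{-1}$ maps $\cT(r(1-Cr)K)$ holomorphically into $\cT(r\alpha^*K)$.

We use three fields of bodies. Write tangent vectors as $(\dot x,\dot p)$, and put
$$K_0=\{|\dot x|\le1,\ |\dot p|\le L\},\qquad K_1=\{|\dot x|\le1,\ |\dot p|\le R\}.$$
The constant $L$ depends only on the two metrics and is fixed in section \ref{sectionA}. Next, $K_2\supset K_0$ is a field of ellipsoids that is invariant under the flow of $\tilde X$ over $D_2$. It is obtained by transporting a field of ellipsoids from the entry points on $\Sigma$, extending it to $\cS$ and dilating it. Finally, $R\ge L$ is given by the next lemma. Write covectors as $\Xi=(\xi,J)$, and set
$$\omega_1=\omega_{K_1}=|\xi|+R|J|,\qquad\omega_2=\omega_{K_2},\qquad\omega=\min(\omega_1,\omega_2).$$
Let $\Xi(t)$ denote the lift of the flow of $\tilde X$ to $T^*\cS$.

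\begin{lemma}\label{escape}
If $R$ is large, there are $\kappa>0$ and a function $\mu\ge\omega_2$ on $T^*\cS$, locally Lipschitz and positively homogeneous of degree one, with the following property. If $\Xi$ lies over $D_1$ and $|\Xi(\tilde X)|\le\kappa|\Xi|$, then for one choice of sign and all small $t>0$,
$$\omega(\Xi(\pm t))\ge\omega(\Xi),\qquad\mu(\Xi(\pm t))\ge\mu(\Xi)+t|\Xi|.$$
\end{lemma}

\begin{proof}
Over $D_2$, both $\omega_2$ and $\Xi(\tilde X)$ are constant along trajectories. Normalize $\omega_2=1$. First let $\Xi(\tilde X)=0$. Then $J$ vanishes at most once on the trajectory. Indeed, in the absence of conjugate points, $\tilde X$ and the transported vertical spaces from two different times span $T\cS$. At a zero of $J$ we have $\xi\cdot\p_pH=0$, so $\xi$ is not parallel to $p$, and $\dot J=-\p_p^2H\,\xi\neq0$.

Where $J$ is small, consider the Lipschitz function
$$e=J\cdot\dot J+R^{-1}|J|\,\tfrac{d}{dt}|\xi|.$$
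It equals $R^{-1}|J|\,\dot\omega_1$ when $J\ne0$, and $\dot e=|\dot J|^2+O(|J|+R^{-1})$ almost everywhere. So there is $\kappa_1>0$ such that $\dot e\ge\kappa_1$ whenever $|J|$, $|\Xi(\tilde X)|$ and $R^{-1}$ are at most $\kappa_1$.

Let $Z$ be the compact set of normalized covectors over $D_2$ with $e=0$ and $|J|,|\Xi(\tilde X)|\le\kappa_2$. Take $\kappa_2$ small, independently of $R$. By the first paragraph and compactness, two points of $Z$ on one trajectory are then so close that $\dot e\ge\kappa_1$ between them, so they coincide. Thus a trajectory meets $Z$ at most once. By $\dot e\ge\kappa_1$, the time $t_*$ at which it does so is a Lipschitz function of the trajectory. Here time is counted from the entry point on $\Sigma$. Extend $t_*$ to a Lipschitz function on all normalized trajectories that pass over $D_2$. Put
$$\mu=(1+C\chi\,|t-t_*|)\,\omega_2,$$
where $\chi\ge0$ is a cutoff supported in $D_2$ and equal to $1$ near $D_1$, and $C$ is large.

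We choose the sign that moves away from $t_*$, and either sign if $t=t_*$. The claim for $\mu$ is then clear. If $\omega_1>\omega_2$, then $\omega$ is locally constant along the trajectory. Otherwise $|J|\le1/R$, so $|e|\le C/R$, and for $R$ large and $\kappa$ small the trajectory meets $Z$ within time $C/R$. There $e$ has the sign of $t-t_*$, so $\omega_1$ is nondecreasing in the chosen direction.
\end{proof}

\subsection*{Parameters and wave packets}
Each step of the iteration has a radius $r$ and a precision $\lambda$. We put
$$\delta=e^{-\lambda},\qquad h=r/\lambda,\qquad\eps=r+\lambda^{-1},\qquad\varkappa=\lambda^{-1}\log(1/h).$$
We fix large integers $\nu\ll N_0\ll k$, in this order, depending only on $n$. The letter $C_n$ denotes constants depending only on $n$ and $\nu$. The letter $C$ denotes constants that may also depend on the two metrics, but not on $r$ and $\lambda$. The pair $(r,\lambda)$ is {\it admissible} if $\varkappa\le1/N_0$ and $\eps$ is small in terms of all the constants $C$ that occur.

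We write $\cL$ for any {\it loss factor} $Ch^{-C_n}e^{Cr\lambda}$. For example, $e^{C\eps\lambda}$ is a loss factor. For admissible pairs, each of the finitely many loss factors below is at most $\delta^{-0.001}$.

With $d=2n$, we use the FBI transform \cite{Sjostrand,Martinez} and its inversion formula:
\begin{align}
Tu(z,\Xi)&=\int_{\R^d} e^{-i(y-z)\cdot\Xi-(y-z)^2/2h}\,u(y)\,dy,\notag\\
u(y)&=(2\pi)^{-d}(\pi h)^{-d/2}\iint Tu(z,\Xi)\,e^{i(y-z)\cdot\Xi-(y-z)^2/2h}\,dz\,d\Xi.\label{inversion}
\end{align}
Here a function $u$ on $\cS$ is identified with $u\circ\pi$, periodic in $x$, times a fixed compactly supported cutoff in $|p|>0$ that equals $1$ on $[1/4,4]$. We use $Tu$ on the {\it shell} $||p|-1|\le1/2$ and on the {\it inner shell} $||p|-1|\le1/8$. In the coordinates $(\pi(z),\log|p|)$, a covector splits into a covector $\Xi_\cS$ on $\cS$ and a radial part $\sigma=J\cdot p$. We extend each of $\omega_K$, $\omega$, $\mu$ to the shell by evaluating it at $\Xi_\cS$ and adding $|\sigma|$.

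\begin{lemma}\label{fbi}
Let $(r,\lambda)$ be admissible, let $r/2\le\rho\le r$, and let $Q$ be a constant that is large in terms of the bodies involved.
\begin{enumerate}
\item[(a)] Let $z$ lie in the shell. Suppose that $|u|\le1$ on $\cS$, and that $u$ is holomorphic and bounded by $1$ on the part of $\cT(\rho K)$ over a fixed neighborhood of $\pi(z)$. Then
$$|Tu(z,\Xi)|\le\cL e^{-\rho\omega_K(z,\Xi)}\ \text{ if }|\Xi|\le Q/h,\qquad|Tu(z,\Xi)|\le\delta^2\ \text{ if }|\Xi|\ge Q/h.$$
For any $u$ with $|u|\le1$ on $\cS$, the first bound holds with $|\sigma|$ in place of $\omega_K$.
\item[(b)] Let $K,K'$ be fields of bodies, $1\le a\le1.9$ and $M\ge1$. Let $u$ be real and bounded in $C^{\nu-2}(\cS)$. Suppose that on the inner shell
$$|Tu|\le Me^{-\min(\rho\omega_K,\,\rho\omega_{K'},\,a\lambda)},\qquad\text{and}\qquad|Tu|\le\delta^{a+0.02}\ \text{ if }|\Xi|\ge Q/h.$$
Then $u=\theta+\psi+e$ on $\cS$, where $|e|\le\cL M\delta^a$, and $\theta,\psi$ are entire and real on $\cS$. For $0\le t\le1$, the derivatives of order at most $\nu$ of $\theta$ on $\cT((1-t)\rho K)$, and of $\psi$ on $\cT((1-t)\rho K')$, are bounded by
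$$\cL M^{1-t}\|u\|_\infty^t.$$
\end{enumerate}
The same statements hold on $\TT^n$, without the radial variable.
\end{lemma}

\begin{proof}
(a) Choose $v\in K(\pi(z))$ that maximizes $\Xi_\cS(v)$. Near $z$, shift the contour by $-i\rho(1-Cr-C|y-z|)v$ in the directions of $\cS$, and rotate $p$ by the factor $e^{-i\rho\operatorname{sgn}\sigma}$. Cut off this deformation at a fixed distance from $z$. For $|\Xi|\le Q/h$, the real part of the exponent near $z$ is at most
$$-\rho\omega_K(z,\Xi)+Cr\lambda+C\lambda|y-z|-|y-z|^2/4h.$$
Since $\lambda^2h=r\lambda$, this gives the first bound. The rest of the contour contributes $O(e^{-1/Ch})$, which is smaller than any fixed power of $\delta$. For $|\Xi|\ge Q/h$, we work in a smaller neighborhood of $z$ and obtain $\cL e^{-r|\Xi|/C}+O(e^{-1/Ch})$. The rotation alone needs no analyticity on $\cS$, which proves the last assertion.

(b) Restrict \eqref{inversion} to the points over the inner shell where $\rho\min(\omega_K,\omega_{K'})\le a\lambda$. There $|\Xi|\le Q/h$. Let $\theta$ be the part of the integral where $\omega_K\le\omega_{K'}$, and let $\psi$ be the other part. If $y\in\cT((1-t)\rho K)$ lies over $y_0\in\cS$, the exponential in \eqref{inversion} is bounded by
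$$\cL\exp\big((1-t)\rho\omega_K(z,\Xi)-|y_0-z|^2/8h\big).$$
In the region defining $\theta$ we have $|Tu|\le(Me^{-\rho\omega_K})^{1-t}\|u\|_\infty^t$. Integration and differentiation cost powers of $h$. This proves the bound for $\theta$, and the same argument applies to $\psi$.

It remains to estimate the discarded part of \eqref{inversion}. Frequencies $|\Xi|\ge\delta^{-1/(100d)}$ contribute at most $\cL\delta^2$, because $|Tu|\le C(h|\Xi|)^{2-\nu}$. Among the other points, those outside the inner shell are negligible by the Gaussian factor. Those with $|\Xi|\ge Q/h$ contribute at most $\cL\delta^{a+0.01}$, and the remaining ones at most $\cL M\delta^a$.
\end{proof}

\section{Proof of the main results}\label{proofs}

Fix a small constant $\eps_0>0$ such that all maps $\cS\to\cS$ within $\eps_0$ of the identity in $C^1$ are diffeomorphisms. The constant $M_0$ below is fixed at the start of the iteration.

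\begin{definition}
An {\it $(r,\lambda)$-approximation} consists of maps $\gamma_*:\TT^n\to\R^m$ and $\alpha,\beta:\cS\to\cS$ with the following properties.
\begin{enumerate}
\item The maps $\gamma_*$, $\alpha-\id$ and $\beta-\id$ are holomorphic on $\{|\im x|<r\}$, $\cT(r\alpha^*K_1)$ and $\cT(r\alpha^*K_2)$ respectively. Their derivatives of order at most $\nu$ are bounded there by $M_0$.
\item $\|\alpha-\id\|_{C^1(\cS)}\le\eps_0$.
\item On the real domains, $|\gamma-\gamma_*|\le\delta$ and $|\Phi\circ\alpha-\beta|\le\delta$.
\end{enumerate}
\end{definition}

By interpolation, the errors in (3) are $O(\delta^{0.98})$ in $C^{\nu/100}$. So expressions quadratic in them are $O(\delta^{1.96})$. We use these bounds on derivatives without further comment.

Let $U$ be the vector field on $\cS$ such that $d\beta\,U$ is the orthogonal projection of $\Phi\circ\alpha-\beta$ to $T_\beta\cS$. Then
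\begin{equation}\label{defU}
|U|\le C\delta,\qquad\Phi\circ\alpha-\beta=d\beta\,U+O(\delta^{1.96}).
\end{equation}

The proof of Theorem \ref{main} rests on the next two lemmas. In both, an $(r,\lambda)$-approximation with admissible parameters is given.

\begin{lemma}\label{lemmaA}
There is $\gamma':\TT^n\to\R^m$ with $|\gamma-\gamma'|\le\delta^{1.88}$ which is holomorphic for $|\im x|<r(1-Cr-C_n\varkappa)$. On this set, the derivatives of $\gamma'-\gamma_*$ of order at most $\nu$ are bounded by $h$.
\end{lemma}

\begin{lemma}\label{lemmaB}
There are real vector fields $\theta,\psi$ on $\cS$ with
$$|\theta|+|\psi|\le\delta^{0.98},\qquad|U-\theta-\psi|\le\delta^{1.6}.$$
They are holomorphic on $\cT(r'\alpha^*K_1)$ and $\cT(r'\alpha^*K_2)$ respectively, where $r'=r(1-Cr-C_n\varkappa)$. On these tubes, their derivatives of order at most $\nu$ are bounded by $h^3$.
\end{lemma}

We postpone their proofs to sections \ref{sectionA} and \ref{sectionB}.

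\begin{proof}[Proof of Theorem \ref{main}]
{\it The first approximation.} Take $h$ small, $\lambda=N_0\log(1/h)$ and $r=h\lambda$. Extend $\Phi-\id$ to a periodic function of all $2n$ variables. Truncate the Fourier series of this function and of $\gamma$ at frequency $1/r$. Let $\gamma_*$ be the truncation of $\gamma$. Let $\alpha=\id$, and obtain $\beta$ by adding $\id$ to the other truncation and applying $\pi$. If $k$ is large in terms of $\nu$ and $N_0$, the errors are at most $h^{N_0}=\delta$, and the bounds in (1) hold with a constant independent of $h$. We let $M_0$ be this constant plus one. We then choose $h$ so small that $(r,\lambda)$ is admissible.

{\it The iteration.} Given an $(r,\lambda)$-approximation, take $\gamma',\theta,\psi$ from the two lemmas and put
$$\alpha'=\pi(\alpha-d\alpha\,\theta),\qquad\beta'=\pi(\beta+d\beta\,\psi).$$
Since $d(\Phi\circ\alpha)=d\beta+O(\delta^{0.98})$, it follows from \eqref{defU} that
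$$\Phi\circ\alpha'-\beta'=d\beta\,(U-\theta-\psi)+O(\delta^{1.9}).$$
The right side is at most $\delta^{3/2}$.

Shrink the radius by a further factor $1-C\eps$. Since $r\eps\ge h$, Cauchy's estimates bound the derivatives of $\alpha$ and $\beta$ of order $\nu+1$ by $C/h$ on the smaller tubes. So the derivatives of $\alpha'-\alpha$ and $\beta'-\beta$ of order at most $\nu$ are bounded there by $h$. In particular, $\alpha'^*K_i\subset(1+Ch)\alpha^*K_i$. We therefore obtain approximations with parameters
\begin{equation}\label{recursion}
\lambda_{j+1}=\tfrac32\lambda_j,\qquad r_{j+1}=r_j(1-Cr_j-C_n\varkappa_j).
\end{equation}
For $N_0$ large we have $r_{j+1}\ge r_j/2$, and so $\varkappa_{j+1}\le\frac34\varkappa_j$. Thus all the pairs $(r_j,\lambda_j)$ are admissible. Since $\sum h_j\le3h_0$, the bounds by $M_0$ and $\eps_0$ persist, and the iteration continues indefinitely.

{\it Conclusion.} By \eqref{recursion},
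$$r_{j+1}^{-1}\le(1+2C_n\varkappa_j)\,r_j^{-1}+2C.$$
Since $\sum\varkappa_j<\infty$, there is $C'$ such that $r_j\ge1/(C'(j+1))$ for all $j$. The $j$-th approximation shows that the Fourier coefficients of $\gamma$ satisfy
$$|\hat\gamma(\xi)|\le C(e^{-\lambda_j}+e^{-r_j|\xi|}).$$
Choosing $j$ with $\lambda_j$ comparable to $|\xi|$, we get $|\hat\gamma(\xi)|\le\exp(-|\xi|/(C''\log|\xi|))$ for large $|\xi|$. Hence $\gamma$ is smooth, and its derivatives of order $l\ge2$ are bounded by $(C'''l\log l)^l$. Since $\sum1/(l\log l)=\infty$, the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{Hormander} shows that $\gamma$ vanishes on every line on which it has a zero of infinite order. But $\gamma=0$ outside $D$. Therefore $\gamma=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{generic}]
The set $\Lambda^k$ is open in $C^k$, and bounded subsets of $C^{k+1}$ are precompact in $C^k$. So $\Lambda^\infty$ is covered by an increasing sequence of compact sets $\mathcal K_j\subset\Lambda^k$. Let $\mathcal B_j$ be the set of $c\in\Lambda^\infty$ for which some $\tilde c\in\mathcal K_j$ has the same boundary distances, agrees with $c$ at some boundary point, and satisfies $\|c-\tilde c\|_\infty\ge1/j$. Distances depend continuously on the field, so $\mathcal B_j$ is closed by compactness. By Theorem \ref{main} it contains no analytic field, so it is nowhere dense. The complement of $\bigcup_j\mathcal B_j$ is the required set.
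\end{proof}

\begin{proof}[Proof of Corollary \ref{scalar}]
The family is nondegenerate. Since $F$ is strictly monotone in $c$, the equality $F_c=F_{\tilde c}$ on $T\p D$ gives $c=\tilde c$ on $\p D$. Now apply Theorem \ref{main} and Corollary \ref{generic}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{quartic}]
The condition $\xi\cdot\p_pH=0$ is the vanishing of the quintic form
$$Q_\xi(p)=|p|^2\,\xi\cdot\nabla A(p)-2(\xi\cdot p)A(p).$$
This form has infinitely many zeros in the real projective plane. If it is irreducible over $\mathbb C$, then by B\'ezout's theorem no nonzero quartic vanishes at all of them, which is \eqref{nondeg}. Let $\cC$ be the set of $A\in\cC_0$ such that $Q_\xi$ is irreducible for every $\xi\in S^2$. It is open. We show that for fixed $\xi$, the forms $A\in\cC_0$ with reducible $Q_\xi$ make up a semialgebraic set of codimension at least $3$. Since $\xi$ has two parameters, $\cC_0\setminus\cC$ then has positive codimension.

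By rotation let $\xi=e_3$. Write $p=(p',z)$, $u=|p'|^2$ and $A=\sum_{j=0}^4a_j(p')z^j$. Since $a_4>0$, we may scale so that $2a_4=1$. Then
$$Q_\xi=z^5+a_3z^4+2uz^3+(3ua_3-a_1)z^2+2(ua_2-a_0)z+ua_1.$$
The condition $a_1=0$ has codimension $4$. So fix $a_1\ne0$, $a_2$ and $a_3$, and let $a_0$ vary in its five-dimensional space.

If $Q_\xi$ is reducible, it has a factor $Q'$ of degree $1$ or $2$ that is monic in $z$. The restriction of $Q'$ to $z=0$ divides $ua_1$. So it equals $tq$, with $t\neq0$ and $q$ in a finite set. The factor $Q'$ determines $a_0$, because it cannot divide $z$ times a nonzero form in $p'$. Linear factors therefore give a set of $a_0$ of dimension at most $1$.

If $Q'=z^2+\ell z+tq$, with $\ell$ linear in $p'$, its cofactor $z^3+e_1z^2+e_2z+e_3$ satisfies
$$e_1=a_3-\ell,\qquad e_2=2u-tq-\ell e_1,\qquad e_3=ua_1/(tq).$$
The coefficient of $z^2$ imposes the equation $e_3+\ell e_2+tqe_1=3ua_3-a_1$ on the three parameters $(\ell,t)$. This equation is not an identity, as one sees by letting $t\to0$. So quadratic factors give a set of $a_0$ of dimension at most $2$.
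\end{proof}

\section{Proof of Lemma \ref{lemmaA}}\label{sectionA}

We express $f=\gamma-\gamma_*$ through an elliptic normal operator, as in \cite{SU}. We then continue the solution of the resulting equation by complex translations, a device known in regularity theory as the parameter trick \cite{Angenent}.

\subsection*{Step 1: approximate travel times}
For $s\in\Sigma$ and $x\in D_2$, let $b(x,s)$ be the distance from $s$ to $x$ for $F_{\tilde c}$. For $x\notin D$ it equals the distance for $F_c$, so it is analytic there.

Let $s_0(z)$ be the entry point on $\Sigma$ of the trajectory of $X$ through $z$, and let $t_0(z)$ be the time elapsed since entry. These functions are analytic. By simplicity, $p\mapsto s_0(\Phi(x,p))$ is a diffeomorphism from $S^{n-1}$ to $\Sigma$, and
$$b\big(x,s_0(\Phi(x,p))\big)=t_0(\Phi(x,p)).$$
Define $b_*$ by the same formula with $\beta\circ\alpha^{-1}$ in place of $\Phi$. Then $u=b-b_*$ is $O(\delta^{0.98})$.

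Since $K_0\subset K_1\cap K_2$, the map $\beta\circ\alpha^{-1}$ is holomorphic on $\cT(\rho K_0)$, where $\rho=r(1-Cr)$. Given $L'$, the inverse function theorem therefore shows that $b_*$ is holomorphic, with bounded derivatives, for
\begin{equation}\label{bdomain}
\re x\in D_2,\qquad|\im x|<\rho,\qquad|\im s|<L'r,
\end{equation}
provided that $L\ge C_1(1+L')$. Here $C_1$ involves only first derivatives of $s_0\circ\Phi$ and of its inverse in $p$. The constant $L'$ is chosen in Step 3 and depends only on $b$. This fixes $L$.

Put $c_*=c+\gamma_*$ and
$$E=H(x,\nabla b_*;c_*)-1,\qquad W=\p_cH(x,\nabla b_*;c_*),$$
where $\nabla$ is the gradient in $x$. These functions are holomorphic and bounded on \eqref{bdomain}. Define a vector field $V(\cdot,s)$ by the equations $V\cdot\nabla b_*=1$ and $V\cdot\nabla\p_sb_*=0$. With $b$ in place of $b_*$, this linear system is nonsingular and its solution is $\p_pH(x,\nabla b;\tilde c)$. Linearizing the eikonal equation $H(x,\nabla b;\tilde c)=1$ therefore gives
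$$Vu+W\cdot f+E=O(\delta^{1.96}).$$

Choose cutoffs $\phi,\chi,\chi_1$ with values in $[0,1]$, supported in the interior of $D_1$, such that $\phi=1$ near $D$, $\chi=1$ near $\operatorname{supp}\phi$, and $\chi_1=1$ near $\operatorname{supp}\chi$. Then
\begin{equation}\label{linearized}
W\cdot\chi f=-V(\chi u)+G+O(\delta^{1.96}),\qquad G=(V\chi)u-\chi E.
\end{equation}
The function $G$ is holomorphic in $s$ for $|\im s|<L'r$, because $b$ is analytic on $\operatorname{supp}d\chi$. Near $\operatorname{supp}\phi$ it equals $-E$, so there it is holomorphic in $x$ as well.

\subsection*{Step 2: the normal operator}
Let $y_{x,s}(t)$ be the integral curve of $V(\cdot,s)$ in $D_2$ with $y_{x,s}(0)=x$. For functions $g(y,s)$ supported over $D_1$, put
$$\cI g(x)=\int_\Sigma W(x,s)\int g(y_{x,s}(t),s)\,dt\,ds,\qquad Nf=\cI(W\cdot f).$$
These curves are close to geodesics, so $\cI(V(\chi u))=0$.

For $x,y\in D_1$, consider the function
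\begin{equation}\label{phase}
s\longmapsto\frac{b_*(y,s)-b_*(x,s)}{|y-x|},
\end{equation}
which is smooth in polar coordinates for $y-x$. With $b$ in place of $b_*$, a point $s$ is critical exactly when $x$ and $y$ lie on one geodesic from $s$. So there are two critical points, one for each order of $x$ and $y$. They are nondegenerate because there are no conjugate points. This remains true in the limit $y\to x$, where \eqref{phase} becomes a linear function on the strongly convex unit cosphere. By perturbation, \eqref{phase} itself has two uniformly nondegenerate critical points $s_\pm(x,y)$.

Along $y_{x,s}$, the function $\p_sb_*$ is constant and $b_*$ increases at unit rate. Changing variables from $(s,t)$ to $y$ gives
\begin{equation}\label{kernel}
\cI g(x)=\sum_\pm\int W(x,s_\pm)\,\frac{|\det\nabla_y(b_*,\p_sb_*)(y,s_\pm)|}{|\det\operatorname{Hess}_\pm|}\,g(y,s_\pm)\,\frac{dy}{|y-x|^{n-1}},
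\end{equation}
where $\operatorname{Hess}_\pm$ is the Hessian of \eqref{phase} at $s_\pm$. Thus the kernel of $N$ is $|y-x|^{1-n}$ times a smooth function in polar coordinates. So $N$ is a pseudodifferential operator of order $-1$, whose seminorms are controlled by finitely many derivatives of that function. Its principal symbol is
$$2\pi\int_\Sigma W\otimes W\;\delta_0(\xi\cdot V)\,ds,$$
where $\delta_0$ is the Dirac measure. By \eqref{nondeg}, this matrix is uniformly positive definite for $|\xi|=1$.

On $\TT^n$, consider the first order operator
$$P=(1-\Delta)\chi_1N\chi_1+(1-\chi_1)(1-\Delta)^{1/2}(1-\chi_1)+\Pi,$$
where $\Pi$ is a large multiple of the projection onto a large finite set of Fourier modes. The principal symbol of $P$ is positive definite. By G\aa rding's inequality, we can fix $\Pi$ so that $P$ is coercive on $H^{1/2}$. Then $P:H^{n+1}\to H^n$ has a uniformly bounded inverse. By \eqref{linearized},
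$$P(\chi f)=G_1+O(\delta^{1.96}),\qquad G_1=(1-\Delta)\chi_1\cI G+\Pi(\chi f).$$
Hence $f^\flat=P^{-1}G_1$ satisfies $|\chi f-f^\flat|\le C\delta^{1.96}$.

\subsection*{Step 3: holomorphic continuation}
For small $\zeta\in\R^n$, let $\Gamma_\zeta$ be the operator of composition with the diffeomorphism $x\mapsto x+\zeta\phi(x)$. We claim that $P_\zeta=\Gamma_\zeta P\Gamma_\zeta^{-1}$ and $\Gamma_\zeta G_1$ extend holomorphically to the complex ball $|\zeta|<\rho$, with
$$\|P_\zeta-P\|_{H^{n+1}\to H^n}\le Cr,\qquad\|\Gamma_\zeta G_1\|_{H^n}\le C.$$

The cutoff $\chi_1$ and the middle term of $P$ are unchanged by the conjugation. The claim is clear for $\Delta$, for $\Pi$, and for the trigonometric polynomial $\Pi(\chi f)$. The definition of $\cI$ is invariant under changes of the variable $x$. So the conjugated operator is given by \eqref{phase} and \eqref{kernel}, with $b_*$ and $W$ replaced by $\Gamma_\zeta b_*$ and $\Gamma_\zeta W$. By Step 1, these functions and $\Gamma_\zeta G$ are holomorphic, with bounded derivatives, for $|\zeta|<\rho$ and $|\im s|<L'r$. The critical points $s_\pm$ continue holomorphically in $\zeta$ and move by at most $C_2r$, where $C_2$ depends only on $b$ and $\phi$. We take $L'=2C_2$. The determinants in \eqref{kernel} do not vanish, so their absolute values continue as well. This proves the claim.

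It follows that $\Gamma_\zeta f^\flat=P_\zeta^{-1}\Gamma_\zeta G_1$ is a bounded holomorphic function of $\zeta$ with values in $C(\TT^n)$. Where $\phi=1$, it equals $f^\flat(x+\zeta)$. So $f^\flat$ is holomorphic and bounded for $\re x$ near $D$ and $|\im x|<\rho$.

Outside $D$ we have $f=-\gamma_*$. Thus, near every point of $\TT^n$, the function $f$ is within $C\delta^{1.96}$ of a bounded holomorphic function on the tube of radius $\rho$. By Lemma \ref{fbi}(a), we may apply Lemma \ref{fbi}(b) with $a=1.9$, $M=\cL$, and both bodies equal to the unit ball. Let $\gamma'-\gamma_*$ be the resulting entire function. Since $|f|\le\delta$, a choice $t=Cr+C_n\varkappa$ makes $\cL\delta^t\le h$. This proves Lemma \ref{lemmaA}.\qed

\section{Proof of Lemma \ref{lemmaB}}\label{sectionB}

We estimate $TU$ by a maximum principle in phase space. It is a pointwise version of the weighted estimates in \cite{Martinez}, adapted to Lipschitz weights and to coefficients that are holomorphic only on thin tubes. In this section $K_i$, $\omega_i$, $\omega$ and $\mu$ denote the pullbacks by $\alpha$ of the objects of section \ref{prelim}, and $\omega_+=\max(\omega_1,\omega_2)$.

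\subsection*{Step 1: the equations for $U$}
Let $X'$ be the geodesic vector field of $c+\gamma'$, with $\gamma'$ from Lemma \ref{lemmaA}. Put $Y=\beta^*X$ and $Y_1=\alpha^*X'$. Where they are defined, $Y_1$ and $\alpha$ are holomorphic on $\cT(\rho K_1)$, and $Y$ and $\beta$ are holomorphic on $\cT(\rho K_2)$. Here $\rho=r(1-Cr-C_n\varkappa)$, and all these maps have bounded derivatives.

By \eqref{defU},
$$\alpha^*\tilde X=(\Phi\circ\alpha)^*X=Y+[U,Y]+O(\delta^{1.96}).$$
Also $\alpha^*\tilde X=Y_1+O(\delta^{1.85})$, by Lemma \ref{lemmaA} and interpolation. Using that $\Phi$ is the identity outside $D\times S^{n-1}$, we obtain
\begin{align}
Y\cdot\nabla U-(dY)U&=Y-Y_1+O(\delta^{1.85})&&\text{near }\alpha^{-1}(D_1\times S^{n-1}),\label{inside}\\
(d\beta)U&=\alpha-\beta+O(\delta^{1.85})&&\text{outside }\alpha^{-1}(D\times S^{n-1}).\label{outside}
\end{align}
We read these as systems for the $d$ components $U^l$ of $U$ on the shell. For this we extend $Y$, $\alpha$ and $\beta$ so that they commute with dilations of $p$. Then $Y$ preserves $|p|$, and $d\beta$ is an invertible $d\times d$ matrix on $\cS$. The matrices, the right sides and $U$ are extended from $\cS$ with degree zero.

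Both right sides are sums of a function holomorphic on one tube, a function holomorphic on the other, and a small error. If $S$ denotes either of them, Lemma \ref{fbi}(a) gives
\begin{equation}\label{source}
|TS|\le\cL e^{-\min(\rho\omega,\,1.8\lambda)}
\end{equation}
over the corresponding region. Here and below, functions defined only locally are cut off at a fixed distance from the point under consideration. This changes $T$ by $O(e^{-1/Ch})$.

Call a coefficient {\it good} if, for each $i=1,2$, it is $O(\delta^{0.98})$-close, with derivatives, to a function that is holomorphic with bounded derivatives on $\cT(\rho K_i)$. We also allow factors that are analytic on a fixed complex neighborhood of the shell. All coefficients on the left of \eqref{inside} and \eqref{outside} are good. This is because $Y$ is close to $Y_1$ in the first region and $\beta$ is close to $\alpha$ in the second.

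We also need a rough bound at high frequencies. Define $\Phi'$ over $D_2$ in the same way as $\Phi$, using $X'$ in place of $\tilde X$. By Gronwall's inequality, $\Phi'$ is holomorphic on a tube of radius $r/C$, and $|\Phi-\Phi'|\le C\delta^{1.85}$. So $U$ is locally within $C\delta^{1.85}$ of a bounded holomorphic function on a tube of radius $r/C$. By Lemma \ref{fbi}(a), there is a constant $Q$ such that on the shell
\begin{equation}\label{high}
|TU|\le\delta^{1.8}\qquad\text{for }|\Xi|\ge Q/h.
\end{equation}

\subsection*{Step 2: the weight}
Choose $Q_1$ such that $r\mu<Q_1\lambda$ for $|\Xi|\le Q/h$. Let $1\ll A\ll B$ be constants, and put $\rho_1=\rho(1-B\eps)$. On the shell define
$$w=\min(\rho_1\omega,\,1.7\lambda)+A\eps\min(r\mu,\,Q_1\lambda)-\lambda\max\big(0,\,||p|-1|-\tfrac18\big).$$
Since $\omega_1$ and $\omega_2$ are norms, $\omega(\Xi)-\omega(\Xi-\eta)\le\omega_+(\eta)$. Hence, for $B$ large in terms of $A$,
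\begin{equation}\label{lipschitz}
w(z,\Xi)-w(z',\Xi-\eta)\le C\lambda|z-z'|+\rho_2\,\omega_+(z,\eta),\qquad\rho_2=\rho(1-B\eps/2).
\end{equation}
As $\eps$ is small, this constant $C$ does not depend on $A$ and $B$, and $w\le1.75\lambda$. We claim that
\begin{equation}\label{claim}
M:=\max_l\,\sup\,e^w|TU^l|\le\cL,
\end{equation}
where the supremum is over all $z$ in the shell and all $\Xi$.

The lemma follows from \eqref{claim}. Indeed, by \eqref{claim} and \eqref{high} we may apply Lemma \ref{fbi}(b) with radius $\rho_1$ and $a=1.7$. We then project the resulting $\theta$ and $\psi$ to $T\cS$, which is a holomorphic operation. Since $|U|\le C\delta$, the choice $t=1$ gives the bounds on $\cS$, and a choice $t=Cr+C_n\varkappa$ gives the bound $h^3$ on the tubes.

To prove \eqref{claim} we may assume that $M>1$. By \eqref{high}, the supremum is attained, for some component $U^j$, at a point $(z,\Xi)$ with $|\Xi|<Q/h$. At this point $|TU^j|\ge\delta^{1.75}$. We record two further properties of it.

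First, $||p|-1|<1/4$. To see this, apply Lemma \ref{fbi}(b) with $t=0$, and then Lemma \ref{fbi}(a) to the pieces. This gives $|TU|\le\cL Me^{-\min(\rho_1\omega,1.7\lambda)}$ on the whole shell. For $||p|-1|\ge1/4$, the last term of $w$ then yields $e^w|TU|\le\cL\delta^{1/8}M<M$.

Second, the last assertion of Lemma \ref{fbi}(a) gives $|TU|\le\cL\delta e^{-\rho|\sigma|}$. Since $M>1$, it follows that $\rho\,\omega(\Xi_\cS)\ge\lambda/2$. Thus
\begin{equation}\label{size}
1/(Ch)\le|\Xi_\cS|\le C/h.
\end{equation}

\subsection*{Step 3: multiplication at the maximum}
For a function $g(y)$, put
$$\Lambda_l(g)=T(gU^l)(z,\Xi)\,/\,TU^j(z,\Xi).$$
Then $\Lambda_j(1)=1$ and $|\Lambda_l(1)|\le1$. We show that for good $g$,
\begin{equation}\label{taylor}
\Lambda_l(g)=g(z)\Lambda_l(1)+\nabla g(z)\cdot\Lambda_l(y-z)+O(r\eps),\qquad|\Lambda_l(y-z)|\le C\sqrt{r\eps},
\end{equation}
with constants independent of $A$ and $B$.

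We start with the exponentials $e_\zeta(y)=e^{\zeta\cdot(y-z)}$, $\zeta\in\mathbb C^d$. Completing the square gives
\begin{equation}\label{shift}
|T(e_\zeta U^l)(z,\Xi)|=e^{h|\re\zeta|^2/2}\,|TU^l(z+h\re\zeta,\ \Xi-\im\zeta)|.
\end{equation}
By maximality and \eqref{lipschitz},
$$|\Lambda_l(e_\zeta)|\le\mathcal E(\zeta):=\exp\big(h|\re\zeta|^2/2+Cr|\re\zeta|+\rho_2\,\omega_+(z,\im\zeta)\big).$$
This also holds if $z+h\re\zeta$ leaves the shell. In that case $Cr|\re\zeta|\ge2\lambda$, and we use $|TU|\le1$.

Since $r^2+h=r\eps$, the function $\mathcal E$ is bounded for $|\zeta|\le2(r\eps)^{-1/2}$. Cauchy's estimates for the entire function $\zeta\mapsto\Lambda_l(e_\zeta)$ give the second bound in \eqref{taylor}, and also
\begin{equation}\label{cauchy}
|\Lambda_l(e_\zeta)-\Lambda_l(1)-\zeta\cdot\Lambda_l(y-z)|\le Cr\eps\,|\zeta|^2\mathcal E(\zeta)
\end{equation}
for $|\zeta|\le(r\eps)^{-1/2}$. For larger $\zeta$, \eqref{cauchy} follows from the triangle inequality.

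Next we write a good $g$, cut off near $z$, as a superposition of exponentials. Let $\langle\eta\rangle=(1+|\eta|^2)^{1/2}$ and $s=\eps_1\langle\eta\rangle$, with a small constant $\eps_1>0$. Deforming the contour in the Fourier inversion formula gives Lebeau's formula (see \cite{Delort})
$$g(y)=(2\pi)^{-d}\iint e^{i(y-y')\cdot\eta-s(y-y')^2}\Big(1+i\eps_1\frac{(y-y')\cdot\eta}{\langle\eta\rangle}\Big)g(y')\,dy'\,d\eta.$$
Writing the Gaussian as a convolution of two Gaussians, we obtain
\begin{gather}
g(y)=\iint a(y_1,\eta)\,e^{i(y-y_1)\cdot\eta-2s(y-y_1)^2}\,dy_1\,d\eta,\label{packets}\\
a(y_1,\eta)=c_d\,s^{d/2}\int e^{i(y_1-y')\cdot\eta-2s(y_1-y')^2}\Big(1+2i\eps_1\frac{(y_1-y')\cdot\eta}{\langle\eta\rangle}\Big)g(y')\,dy'.\notag
\end{gather}
Let $N_1=2d+5$. Each integration by parts in $y'$ gains a factor $\langle\eta\rangle^{-1/2}$, so $|a|\le C\langle\eta\rangle^{-N_1}$.

For $y_1$ near $z$, we replace $g$ by either of its two holomorphic approximants, integrate by parts, and shift the contour as in Lemma \ref{fbi}(a). After the shift, each integration by parts gains $\langle\eta\rangle^{-1/2}+r$. This is as good as before, because $r^le^{-r^2|\eta|}\le C\langle\eta\rangle^{-l/2}$. Taking the better of the two estimates gives
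\begin{equation}\label{amplitude}
|a(y_1,\eta)|\le C\langle\eta\rangle^{-N_1}\big(e^{-\rho(1-Cr)\omega_+(y_1,\eta)}+\delta^{0.98}\big).
\end{equation}

Let $g^\flat$ be the part of \eqref{packets} where $\rho\,\omega_+(z,\eta)\le0.9\lambda$. The difference $g-g^\flat$ is bounded. It is $O(\delta^{0.85})$ in $C^1$ near $z$, by \eqref{amplitude} for $y_1$ near $z$ and by the Gaussian factor for other $y_1$. Therefore
$$|\Lambda_l(g-g^\flat)|\le C\delta^{0.85}\,\delta\,\delta^{-1.75}\le h\le r\eps,$$
and it suffices to prove \eqref{taylor} for $g^\flat$.

In the region defining $g^\flat$ we have $|\eta|\le C/h$, so $hs\le1/8$ if $\eps_1$ is small. In that region, for all $y_1$,
$$|a(y_1,\eta)|\le C\langle\eta\rangle^{-N_1}\exp\big(-\rho(1-Cr)\omega_+(z,\eta)+Cr|\eta||y_1-z|\big).$$
Up to a factor of modulus $e^{-2s|y_1-z|^2}$, the exponential in \eqref{packets} is the average of $e_\zeta$ over
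$$\zeta=4s(y_1-z)+i(\eta+\eta'),$$
where $\eta'$ is a centered Gaussian vector with covariance $4sI$. For these $\zeta$ we have $h|\re\zeta|^2/2\le s|y_1-z|^2$. Thus $g^\flat=\int e_\zeta\,d\mathfrak m(\zeta)$ for a complex measure $\mathfrak m$. Carrying out the Gaussian integrals in $y_1$ and $\eta'$ gives
$$\int(1+|\zeta|^2)\,\mathcal E(\zeta)\,d|\mathfrak m|\le C\int\langle\eta\rangle^{2-N_1}\exp\big(Cr^2|\eta|-(\rho-\rho_2)\,\omega_+(z,\eta)\big)\,d\eta\le C,$$
provided that $B$ is large. Integrating \eqref{cauchy} against $\mathfrak m$ proves \eqref{taylor}.

\subsection*{Step 4: proof of \eqref{claim}}
Suppose first that $\alpha(\pi(z))$ does not lie over $D_1$. We apply $T$ to \eqref{outside} and use \eqref{taylor}. The matrix $d\beta$ is invertible and $\Lambda_j(1)=1$, so $|TU^j|\le C|TS|$ at $(z,\Xi)$. By \eqref{source}, $M\le\cL$.

Now suppose that $\alpha(\pi(z))$ lies over $D_1$, and let $S$ be the right side of \eqref{inside}. If $|TU^j|\le|TS^j|$ at $(z,\Xi)$, then \eqref{source} again gives $M\le\cL$. We assume the contrary and derive a contradiction.

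Put $q(y)=Y(y)\cdot\Xi$ and $\vartheta=\Lambda_j(y-z)$. Integration by parts gives, at $(z,\Xi)$,
$$T(Y\cdot\nabla U^j)=T\big((iq+h^{-1}Y\cdot(y-z)-\operatorname{div}Y)\,U^j\big).$$
We apply $T$ to the $j$-th equation of \eqref{inside}, divide by $TU^j$, and use \eqref{taylor}. Since $|\Xi|\le Q/h$ and $r\eps/h=\eps\lambda\ge1$, we obtain
\begin{equation}\label{symbol}
iq(z)+i\vartheta\cdot\nabla q(z)+h^{-1}\vartheta\cdot Y(z)=O(\eps\lambda).
\end{equation}

The imaginary part of \eqref{symbol} gives $|q(z)|\le C\sqrt{r\eps}/h$. Together with \eqref{size} and $Y=\alpha^*\tilde X+O(\delta^{0.98})$, this shows that Lemma \ref{escape} applies at $\Xi_\cS$. The quantities $|p|$ and $\sigma$ are conserved by the lifted flow. So $w$ increases, in one of the two time directions, at rate at least $A\eps r|\Xi_\cS|/C\ge A\eps\lambda/C$ along the lifted flow of $\alpha^*\tilde X$. By \eqref{lipschitz}, replacing this flow by that of $Y$ changes the rate by $O(\lambda\delta^{0.98})$. Hence, for all small $t$ of one sign,
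\begin{equation}\label{increase}
w\big(z+tY(z),\ \Xi-t\nabla q(z)\big)\ge w(z,\Xi)+|t|\,A\eps\lambda/C.
\end{equation}

On the other hand, take $\zeta=t\,(h^{-1}Y(z)+i\nabla q(z))$ in \eqref{shift}. By maximality, as $t\to0$,
$$w\big(z+tY(z),\ \Xi-t\nabla q(z)\big)-w(z,\Xi)\le-\log|\Lambda_j(e_\zeta)|+O(t^2)=-\re(\vartheta\cdot\zeta)+O(t^2).$$
The real part of \eqref{symbol} says that $|\re(\vartheta\cdot\zeta)|\le C|t|\eps\lambda$. The constants here and in \eqref{increase} do not depend on $A$. For $A$ large this contradicts \eqref{increase}. This proves \eqref{claim}, and completes the proof of Lemma \ref{lemmaB}.\qed

\end{document}
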